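\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lat}{Lat}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\NP}{\mathcal{N}\!\mathcal{P}}
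\newcommand{\FF}{\mathrm{FF}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\st}{\mathrm{st}}

\begin{document}

\title[Monodromy of de Rham local systems]{Monodromy of de Rham local systems over a dense open subset: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Du proved that a de Rham $\Q_p$-local system on a smooth rigid-analytic space becomes pointwise log-crystalline on a de Jong covering of a dense open subset containing all classical points. We give a short proof of this theorem, for the same open subset, and of its counterpart for local systems with constant Newton polygon. The only monodromy theorem we use is Berger's, for a single Galois representation. In particular, Shimizu's theorem on neighborhoods of classical points is a consequence of the argument and is not an input.
\end{abstract}

\maketitle
\tableofcontents

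\section{Introduction}

Grothendieck's local monodromy theorem says that inertia acts unipotently on an $\ell$-adic representation of a local field, once the field is replaced by a finite extension. Its $p$-adic counterpart says that de Rham representations are potentially log-crystalline (that is, potentially semistable). Berger \cite{Ber02} deduced this from the theorem of Andr\'e, Kedlaya and Mebkhout on $p$-adic differential equations.

The work of Scholze \cite{Sch13} and Kedlaya--Liu \cite{KL15} makes it possible to ask the same question for a family of representations over a rigid-analytic space, cf.\ \cite[Rem.~1.4]{LZ17}. A field extension no longer suffices, and one looks for a covering of the base. The purpose of this paper is to give a short proof of the following theorem of Du.

\begin{thm}[{\cite[Thm.~1.1]{DuI}}]\label{thm:main}
Let $\bL$ be a de Rham $\Q_p$-local system on a smooth rigid-analytic space $X$ over a $p$-adic field $K$. There are a dense open subset $U\subset X$, containing every classical point, and a de Jong covering $Y\to U$ such that $\bL|_Y$ is log-crystalline at every classical point of $Y$.
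\end{thm}

Attached to $\bL$ is a family $\calE(\bL)$ of vector bundles on the Fargues--Fontaine curve. The slopes of its fibers define the Newton polygon function $\NP(\bL)$ on $X$. As in \cite{DuI}, we take for $U$ the whole locus where $\NP(\bL)$ is locally constant. Theorem~\ref{thm:main} then follows from two statements, both of which we prove.

\begin{thm}[{\cite[Thm.~1.2]{DuI}}; see \S\ref{sec:monodromy}]\label{thm:constant}
If $\NP(\bL)$ is constant, there is a de Jong covering $Y\to X$ such that $\bL|_Y$ is log-crystalline at every classical point. If $X$ is connected, one can take $Y$ connected.
\end{thm}

\begin{thm}[see \S\ref{sec:local}]\label{thm:local}
Every classical point $x\in X$ has a polydisc neighborhood $B$ over $k(x)$ on which $\calE(\bL)$ is the pullback of $\calE(\bL_x)$ along $B\to\Spa k(x)$. In particular, $\NP(\bL)$ is constant on $B$.
\end{thm}

\begin{rem}
\begin{enumerate}
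\item Du proves Theorem~\ref{thm:constant} by carrying out in families the Fargues--Fontaine proof of Berger's theorem. This involves local systems over division algebras, a Morita equivalence, the relative Sen theorem of \cite{Shi18}, and a result on extensions of log-crystalline bundles. We keep his use of the slope filtration and of de Jong's space of lattices, and we need none of these four ingredients.
\item To see that $U$ contains the classical points, Du cites Shimizu's theorem \cite[Thm.~9.2]{Shi22}. That theorem rests on Ohkubo's monodromy theorem for imperfect residue fields \cite{Ohk13} and on a purity theorem for horizontally semistable representations. Theorem~\ref{thm:local} is a variant of Shimizu's result, and our proof uses neither of these. It also gives the density of $U$.
\item The local monodromy theorem is now known around every adic point, by Diao--Moon--Yao for curves \cite{DMY26} and by Du in general \cite{DuII}. These much deeper results do not by themselves provide a de Jong covering, and we do not use them. We also do not treat the results of \cite{DuI} on general rank-$1$ points and on admissible pairs.
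\end{enumerate}
\end{rem}

\medskip\noindent
\textbf{The idea of proving Theorem~\ref{thm:local}.}
As in \cite{Shi22}, we first shrink to a polydisc on which the connection on $D_{\dR}(\bL)$ is trivial. The Hodge filtration still varies, and $\bL$ may have infinite geometric monodromy on every smaller polydisc. The key step is to \emph{replace the Hodge filtration by the constant filtration that agrees with it at $x$}. Admissibility is an open condition, as in the theory of $p$-adic period domains. So near $x$ the new filtration defines a new local system $\bL'$, with the same bundle $\calE(\bL')=\calE(\bL)$.

By construction, $\bL'\otimes\hO$ is geometrically free. We show that this forces $\bL'$ to be geometrically constant near $x$ (Proposition~\ref{prop:sen}). The proof is elementary, and uses Ax's lemma and Kummer theory.

\medskip\noindent
\textbf{The idea of proving Theorem~\ref{thm:constant}.}
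The graded pieces of the slope filtration give a $\Q_p$-local system $\bW$. At a classical point, Berger's theorem shows that inertia acts on $\bW$ through a finite group, and that $\bL$ is log-crystalline if this group is trivial. A level-$p^2$ structure on $\bW$ kills all these finite groups at once, as in Raynaud's criterion for abelian varieties.

\medskip\noindent
\textbf{Outline.}
In \S\ref{sec:review} we state the foundational results we use. In \S\ref{sec:polydisc} we prove the constancy criterion on polydiscs, and in \S\ref{sec:local} we deduce Theorem~\ref{thm:local}. In \S\ref{sec:monodromy} we prove Theorems~\ref{thm:constant} and~\ref{thm:main}.

\medskip\noindent
\textbf{Notation and conventions.}
A $p$-adic field is a complete discretely valued extension $K$ of $\Q_p$ with perfect residue field. We write $C$ for its completed algebraic closure and normalize $|p|=p^{-1}$. The absolute Galois group of a field $F$ is $G_F$. Rigid spaces are viewed as adic spaces, and polydiscs are closed unless stated otherwise. For a classical point $x$, the stalk $\bL_x$ is a representation of $G_{k(x)}$. For a matrix $P$ over a valued field, $|P|$ is the largest absolute value of an entry.

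\section{De Rham local systems and the Fargues--Fontaine curve}\label{sec:review}

In this section $X$ is a smooth rigid space over $K$. We identify $\Q_p$-local systems for the \'etale, pro-\'etale and v-topologies \cite[Lem.~9.1.11]{KL15}, \cite[\S3]{MW23}.

\subsection{Vector bundles}
For an affinoid perfectoid space $S$ over $X$, let $\FF_S$ be the Fargues--Fontaine curve of its tilt. It has a divisor $\infty\cong S$, along which the completed structure sheaf is $\bB^+_{\dR}(S)$. A \emph{bundle on $\FF_X$} is a family of vector bundles on the curves $\FF_S$, compatible with pullback. Each point of $X$ then has a Harder--Narasimhan polygon.

We use three results of Kedlaya--Liu. They are stated for perfectoid bases and pass to $X$ by descent \cite[Prop.~II.2.1]{FS21}. See also \cite[Thm.~II.2.19, Cor.~II.2.20]{FS21}.
\begin{itemize}
\item[(A)] \emph{Modifications} \cite[Thm.~8.9.6]{KL15}. A bundle is determined by its restriction away from $\infty$ together with its completion at $\infty$, and the completion can be replaced by any other $\bB^+_{\dR}$-lattice. For a $\Q_p$-local system $\bL$ and a $\bB_{\dR}^+$-lattice $\bM\subset\bL\otimes\bB_{\dR}$, we write $\calE(\bL,\bM)$ for the resulting modification of $\bL\otimes\calO$. It commutes with pullback.
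\item[(B)] \emph{Slope zero} \cite[Thms.~7.4.5, 8.5.12]{KL15}. The locus in $X$ where a bundle is semistable of slope $0$ is open. The functor $\bL\mapsto\bL\otimes\calO$ is an equivalence from $\Q_p$-local systems to bundles that are everywhere semistable of slope $0$.
\item[(C)] \emph{Slope filtration} \cite[Thm.~7.4.9]{KL15}. A bundle with constant polygon has a unique filtration by subbundles that induces the Harder--Narasimhan filtration at each point. We write $\gr^\lambda$ for the graded piece of slope $\lambda$.
\end{itemize}

\subsection{De Rham local systems}
Let $\bL$ be de Rham, with associated connection $(D_{\dR}(\bL),\nabla)$. By \cite[Thms.~7.2, 7.6]{Sch13},
\[
\bM(\bL)=\bigl(D_{\dR}(\bL)\otimes\calO\bB^+_{\dR}\bigr)^{\nabla=0}
\]
is a $\bB_{\dR}^+$-lattice in $\bL\otimes\bB_{\dR}$. Following \cite[\S2.6]{PR24} and \cite{DuI}, put $\calE(\bL)=\calE(\bL,\bM(\bL))$, and let $\NP(\bL)$ be its Harder--Narasimhan polygon function.

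Every classical point $x$ is the origin of a polydisc neighborhood $B$ over $k(x)$. After shrinking $B$, the bundle $D_{\dR}(\bL)|_B$ has a basis of horizontal sections, because the formal Taylor solutions converge near the origin. By the Poincar\'e lemma and the equality $H^0(B,\calO\bB_{\dR})=\calO(B)$ \cite[Cors.~6.13, 6.19]{Sch13}, we then have
\begin{equation}\label{eq:horizontal}
\begin{gathered}
D:=H^0(B,\bL\otimes\bB_{\dR})=H^0(B,D_{\dR}(\bL))^{\nabla=0},\\
\bM(\bL)|_B=D\otimes_{k(x)}\bB^+_{\dR}.
\end{gathered}
\end{equation}
A basis of $D$ restricts to a Galois-invariant basis of $\bL_x\otimes B_{\dR}$. Hence $\bL_x$ is de Rham, $D=D_{\dR}(\bL_x)$, and the fiber of $\calE(\bL)$ at $x$ is $\calE(\bL_x)$.

\subsection{Lattices and de Jong coverings}\label{sec:dJ}
A surjective \'etale map $Y\to Z$ is a \emph{de Jong covering} if $Z$ is covered by overconvergent open subsets over which $Y$ is a disjoint union of finite \'etale covers \cite{dJ95}, \cite{ALY22}. De Jong works with Berkovich spaces, which correspond to taut rigid spaces. When $Z$ is not taut, we ask for the condition over each taut open subset; see Remark~\ref{rem:taut}. A surjective finite \'etale cover of a de Jong covering is again one.
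\begin{itemize}
\item[(D)] \emph{Lattices} \cite[proof of Thm.~4.2]{dJ95}; see also \cite[Prop.~8.4.6]{KL15} and \cite[\S2.2, Thm.~4.4.1]{ALY22}. A $\Q_p$-local system $\bW$ on $Z$ has a $\Z_p$-lattice locally on $Z$. The sheaf of its lattices is represented by a de Jong covering $\Lat(\bW)\to Z$. This covering is a disjoint union of finite \'etale covers over any open subset where $\bW$ has a lattice.
\end{itemize}

\section{Local systems on a polydisc}\label{sec:polydisc}

For $r\in p^{\Q}$, let $B_r$ be the polydisc $\{|T_1|,\dots,|T_d|\le r\}$ over $C$, and let $|\cdot|_r$ be its Gauss norm. The goal of this section is the following.

\begin{prop}\label{prop:sen}
Let $\bT$ be a $\Z_p$-local system on $B_1$ such that $\bT\otimes\hO$ is a free $\hO$-module. Then $\bT$ is constant on $B_r$ for some $r$.
\end{prop}

This is a geometric analog of Sen's theorem that inertia has finite image on a $C$-admissible representation. A related question on geometric Sen operators is raised in \cite[\S4]{HK26}.

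\subsection{Kummer characters}
We use Ax's lemma \cite[Prop.~1]{Ax70} in the following form. Let $F$ be a complete valued extension of $\Q_p$, let $\varepsilon>0$, and let $z\in\widehat{\overline F}$. Then
\begin{equation}\label{eq:ax}
|g(z)-z|\le\varepsilon\ \text{ for all }g\in G_F
\quad\Longrightarrow\quad
|z-w|\le p^2\varepsilon\ \text{ for some }w\in F.
\end{equation}
Ax treats algebraic $z$, with the constant $p^{p/(p-1)^2}\le p^2$. The general case follows by approximating $z$ within $\varepsilon$.

The next lemma is a quantitative form of the familiar relation between Kummer classes and logarithmic differentials, cf.\ \cite{Hyo86}. The use of traces goes back to Tate \cite{Tat67}.

\begin{lem}\label{lem:kummer}
Let $F$ be a complete valued extension of $C$, with a derivation $\partial$ such that $|\partial a|\le|a|$ for all $a\in F$. Let $q$ be a power of $p$ and $\zeta$ a primitive $q$-th root of unity. Let $f\in F^\times$ and $y^q=f$, and define $\chi\colon G_F\to\Z/q$ by $g(y)=\zeta^{\chi(g)}y$. Suppose that some $z\in\widehat{\overline F}$ satisfies
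\[
|g(z)-z-\chi(g)|\le|q|\qquad\text{for all }g\in G_F.
\]
Then $|\partial f/f|\le p^2|q|$.
\end{lem}

\begin{proof}
The extension $E=F(y)$ is cyclic of some degree $e$ dividing $q$. It has a generator $\sigma$ with $\chi(\sigma)=q/e$. By \eqref{eq:ax} for $E$, there is $w\in E$ with $|z-w|\le p^2|q|$. Put
\[
\tau=\frac{q/e-(\sigma(w)-w)}{q}\in E.
\qquad\text{Then}\qquad
|\tau|\le p^2,\quad \Tr_{E/F}(\tau)=1.
\]
Extend $\partial$ to $E$, and put $\omega=\partial y/y=\partial f/(qf)\in F$. We must show that $|\omega|\le p^2$.

Fix $\alpha>1$. Choose an $F$-basis $(b_i)$ of $E$ such that $\max|a_ib_i|\le\alpha|\sum a_ib_i|$ for all $a_i\in F$ \cite[\S2.6.2]{BGR84}. For a matrix $A=(a_{ij})$ over $F$, put $\|A\|=\max|a_{ij}|\,|b_i|/|b_j|$. This norm is submultiplicative, and $|\tr A|\le\|A\|$ and $\|\partial A\|\le\|A\|$. The matrix $A_v$ of multiplication by $v\in E$ satisfies $\|A_v\|\le\alpha|v|$.

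In this basis, the derivation of $E$ acts on coordinates as $\partial+\Gamma$ for some matrix $\Gamma$. The Leibniz rule gives
\[
\omega A_y=\partial A_y+\Gamma A_y-A_y\Gamma .
\]
Multiply on the left by $A_\tau A_y^{-1}$ and take traces. The terms in $\Gamma$ cancel, because $A_\tau$ commutes with $A_y$. Since $\tr A_\tau=1$, we get
\[
|\omega|=|\tr(A_\tau A_y^{-1}\,\partial A_y)|\le\alpha^3|\tau|\le\alpha^3p^2 .
\]
Now let $\alpha$ tend to $1$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:sen}}
Fix an isomorphism $\beta\colon\bT\otimes\hO\to\hO^{\,n}$. By quasi-compactness, there is an integer $k\ge0$ such that $p^k\beta$ and $p^k\beta^{-1}$ respect the lattices $\bT\otimes\hO^+$ and $(\hO^+)^n$. Choose an integer $m_0\ge 2$ such that
\begin{equation}\label{eq:m}
m^2p^{2k+4-m}\le p^{-3}\qquad\text{for all }m\ge m_0.
\end{equation}

\smallskip\noindent
\emph{Claim. Let $m\ge m_0$. If $\bT/p^m$ is constant on $B_r$, then $\bT/p^{m+1}$ is constant on $B_{r'}$, where $r'=rp^{-1/m^2}$.}
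\smallskip

The claim implies the proposition. Indeed, $\bT/p^{m_0}$ is constant on some $B_r$, since the local ring at the origin is strictly henselian. As $\sum_{m\ge2}m^{-2}<1$, every $\bT/p^m$ is then constant on $B_{r/p}$.

To prove the claim, let $F$ be the completion of the fraction field of $\calO(B_r)$ for $|\cdot|_r$. The Euler derivation $\partial=\sum T_i\,\partial/\partial T_i$ extends to $F$ and satisfies $|\partial a|\le|a|$. Using $\widehat{\overline F}$ as base point, write the monodromy of $\bT$ as
\[
\rho=1+p^mc\colon\ \pi_1(B_r)\longrightarrow \mathrm{GL}_n(\Z_p),
\qquad c(g)\in M_n(\Z_p).
\]
Put $q=p^{m-2k-2}$. Then $c\bmod q$ is an additive homomorphism.

The fiber of $\beta$ at the base point is a matrix $P\in\mathrm{GL}_n(\widehat{\overline F})$ with $|P|,|P^{-1}|\le p^k$ and $g(P)=P\rho(g)$ for $g\in G_F$. Thus $|g(P)-P|\le p^{k-m}$. By \eqref{eq:ax}, there is $M\in M_n(F)$ with $|P-M|\le p^{k+2-m}$, so that $|P^{-1}M-1|\le|q|<1$. Hence $M$ is invertible, and $Q=M^{-1}P$ satisfies $|Q-1|\le|q|$ and $g(Q)=Q\rho(g)$. For $Z=p^{-m}Q$ we obtain
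\begin{equation}\label{eq:Z}
|g(Z)-Z-c(g)|=|(Q-1)c(g)|\le|q|\qquad(g\in G_F).
\end{equation}

Let $\chi\colon\pi_1(B_r)\to\Z/q$ be an entry of $c\bmod q$. The Tate algebra $\calO(B_r)$ is factorial, so $\chi$ is the Kummer character of a unit $f\in\calO(B_r)$. We may assume $f(0)=1$, since $C$ is algebraically closed. By \eqref{eq:Z} and Lemma~\ref{lem:kummer},
\[
|\partial f/f|_r\le p^{2k+4-m}.
\]
Write the formal power series $\log f$ as $\sum_{j\ge1}h_j$, with $h_j$ homogeneous of degree $j$. Then $\partial f/f=\sum jh_j$. Since $|j|^{-1}\le j$, we get
\[
|h_j|_{r'}\le j\,p^{-j/m^2}\,p^{2k+4-m}\le m^2p^{2k+4-m}\le p^{-3}.
\]
Here we used $sp^{-s}\le1$ for $s=j/m^2$, and then \eqref{eq:m}. The first bound tends to $0$ with $j$, so $\log f$ converges on $B_{r'}$, with norm at most $p^{-3}$. Therefore $\exp(p^{-1}\log f)$ converges on $B_{r'}$ and is a $p$-th root of $f$. So $\chi\bmod p$ is trivial on $B_{r'}$. This holds for every entry of $c$, which proves the claim. \qed

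\section{The Newton polygon near a classical point}\label{sec:local}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Choose a polydisc $B$ centered at $x$ as in \eqref{eq:horizontal}, and replace $K$ by $k(x)$. We shrink $B$ freely; this does not change $D$. Put $V=\bL_x$, and let $\underline V$ be its pullback along $B\to\Spa K$. Since $D=D_{\dR}(V)$, we have identifications
\[
\bL\otimes\bB_{\dR}=D\otimes_K\bB_{\dR}=\underline V\otimes\bB_{\dR},
\]
whose composite is the identity at $x$. Through them, view $\bM'=\underline V\otimes\bB^+_{\dR}$ as a lattice in $\bL\otimes\bB_{\dR}$. This is the lattice defined by the constant filtration on $D$ that comes from $V$.

The fiber of $\calE(\bL,\bM')$ at $x$ is $V\otimes\calO$, which is semistable of slope $0$. By (B) and (D), after shrinking $B$ we have
\[
\calE(\bL,\bM')=\bL'\otimes\calO
\]
for a $\Q_p$-local system $\bL'$ that has a lattice and satisfies $\bL'_x=V$. The bundles $\bL\otimes\calO$ and $\bL'\otimes\calO$ agree away from $\infty$. So (A) gives
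\begin{equation}\label{eq:same}
\calE(\bL)=\calE(\bL',D\otimes_K\bB^+_{\dR}),
\qquad
\bL'\otimes\bB_{\dR}^+=\bM'=\underline V\otimes\bB^+_{\dR}.
\end{equation}

Reducing the second equality modulo $\ker\theta$ gives $\bL'\otimes\hO\cong\underline V\otimes\hO$, which is free on $B_C$. By Proposition~\ref{prop:sen}, we may shrink $B$ so that $\bL'$ is constant on $B_C$. As $B_C$ is connected, there is a unique isomorphism $\bL'\cong\underline V$ over $B_C$ that is the identity at the origin. By uniqueness it is $G_K$-equivariant, so it descends to $B$.

This isomorphism maps $D\subset H^0(B,\bL'\otimes\bB_{\dR})$ into $H^0(B,\underline V\otimes\bB_{\dR})$. The latter space is $D_{\dR}(V)$, by \eqref{eq:horizontal} for $\underline V$, and it has the same dimension as $D$. Hence the isomorphism carries $D\otimes_K\bB^+_{\dR}$ to $\bM(\underline V)$. By \eqref{eq:same}, $\calE(\bL)|_B\cong\calE(\underline V)$, and this is the pullback of $\calE(V)$.
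\end{proof}

\begin{rem}
Restricting away from $\infty$ gives $\bL_y\otimes B_{\cris}^{\varphi=1}\cong V\otimes B_{\cris}^{\varphi=1}$, equivariantly for $G_{k(y)}$, at every classical point $y\in B$. So if $V$ becomes log-crystalline over a finite extension $L$, then $\bL$ is log-crystalline at all classical points of $B_L$. If $V$ becomes crystalline over $L$, then $\bL$ is crystalline at these points. This recovers \cite[Thm.~1.1]{Shi22}.
\end{rem}

\section{A relative \texorpdfstring{$p$}{p}-adic monodromy theorem}\label{sec:monodromy}

\subsection{The case of a classical point}
Let $\breve K_0$ be the fraction field of the Witt vectors of the residue field of $C$. An isocrystal $D$ over a subfield of that residue field defines a bundle $\calO(D)$ on $\FF_C$, whose slopes are the opposites of those of $D$. Its sections away from $\infty$ are $(D\otimes B_{\cris})^{\varphi=1}$, and its completion is $D\otimes B_{\dR}^+$. If $D$ has slope $0$, then $H^0(\calO(D))=(D\otimes\breve K_0)^{\varphi=1}$ \cite[Ch.~8]{FF18}.

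Let $\Delta_\lambda$ be the standard absolutely simple isocrystal of slope $-\lambda$ over $\mathbb F_p$. The bundle $\calO(\lambda)=\calO(\Delta_\lambda)$ is defined over every base.

\begin{lem}\label{lem:point}
Let $F/K$ be finite and let $V$ be a de Rham representation of $G_F$. The inertia group $I_F$ acts through a finite quotient on
\[
W(V)=\bigoplus_\lambda\Hom_{\FF_C}\bigl(\calO(\lambda),\gr^\lambda\calE(V)\bigr).
\]
If it acts trivially, then $V$ is log-crystalline.
\end{lem}

\begin{proof}
By Berger's theorem \cite{Ber02}, $V$ becomes log-crystalline over a finite Galois extension $L/F$. Put $D=(V\otimes B_{\st})^{G_L}$, a $(\varphi,N)$-module over the maximal absolutely unramified subfield $L_0$ of $L$. The group $I_F$ acts linearly on $D$ through $\Gal(L/F)$. If this action is trivial, then $V$ is log-crystalline, by Galois descent.

We recall how $D$ describes $\calE(V)$, cf.\ \cite[\S10.3]{FF18}. Write $B_{\st}=B_{\cris}[u]$ with $u=\log([p^\flat]/p)\in B^+_{\dR}$. Then $N=d/du$, $\varphi(u)=pu$, and $g(u)=u+c(g)t$ with $c(g)\in\Z_p$. Setting $u=0$ in the comparison $D\otimes B_{\st}=V\otimes B_{\st}$ gives a $\varphi$-equivariant isomorphism
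\[
s\colon D\otimes_{L_0}B_{\cris}\longrightarrow V\otimes B_{\cris},
\qquad s(d)=\exp(-uN)d\quad(d\in D).
\]
Since $u\in B_{\dR}^+$, it carries $D\otimes_{L_0} B^+_{\dR}$ onto $D_{\dR}(V)\otimes_F B^+_{\dR}$. Thus $s$ identifies $\calO(D)$ with $\calE(V)$. Moreover,
\[
g(s(d))=s\bigl(\exp(-c(g)tN)\,g(d)\bigr).
\]
The operator $N$ lowers Frobenius slopes by $1$. So the endomorphism $tN$ of $\calO(D)$ raises slopes by $1$, and it vanishes on the graded pieces. Hence $s$ is $G_F$-equivariant on the graded pieces, and
\[
W(V)=\bigoplus_\lambda\Hom_\varphi\bigl(\Delta_\lambda\otimes\breve K_0,\ D\otimes_{L_0}\breve K_0\bigr)
\]
as representations of $G_F$.

Inertia acts trivially on $\breve K_0$, so it acts on $W(V)$ through its action on $D$, which has finite image. By the Dieudonn\'e--Manin theorem, the images of the maps in $W(V)$ span $D\otimes\breve K_0$. So if $I_F$ acts trivially on $W(V)$, it acts trivially on $D$.
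\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
By (C), the bundle $\calE(\bL)$ has a global slope filtration. The bundle
\[
\bigoplus_\lambda\calO(\lambda)^\vee\otimes\gr^\lambda\calE(\bL)
\]
is everywhere semistable of slope $0$. By (B), it equals $\bW\otimes\calO$ for a $\Q_p$-local system $\bW$, say of rank $r$. The stalk of $\bW$ at a classical point $x$ is $W(\bL_x)$.

Let $Y$ classify a lattice $\Lambda\subset\bW$ together with a basis of $\Lambda/p^2$. It is a surjective finite \'etale cover of $\Lat(\bW)$, so $Y\to X$ is a de Jong covering by (D). At a classical point $y\in Y$, the group $G_{k(y)}$ acts on $W(\bL_y)$ through $1+p^2M_r(\Z_p)$, which is torsion-free. By Lemma~\ref{lem:point}, the image of inertia is finite, hence trivial, and $\bL_y$ is log-crystalline.

Finally, let $X$ be connected and let $Y_0$ be a connected component of $Y$. Over a connected open subset where $Y$ is a disjoint union of finite \'etale covers, so is $Y_0$, and its image there is empty or everything. So the image of $Y_0$ is open and closed, and $Y_0\to X$ is a de Jong covering.
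\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $U$ be the open set of points near which $\NP(\bL)$ is constant. By Theorem~\ref{thm:local}, it contains every classical point. It is dense, because every nonempty open subset of $X$ contains a classical point. The level sets of $\NP(\bL)$ partition $U$ into open subsets. Apply Theorem~\ref{thm:constant} to each of them, and take the disjoint union of the coverings.
\end{proof}

\begin{rem}\label{rem:taut}
If $X$ is separated or taut, Theorem~\ref{thm:main} does not depend on the convention of \S\ref{sec:dJ} for bases that are not taut. In these cases, small open polydiscs around classical points are overconvergent in $X$. Replace $U$ by the union of those on which $\bW$ is defined and has a lattice. This set still contains every classical point, and by (D) the covering is a disjoint union of finite \'etale covers over each of these overconvergent open subsets.
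\end{rem}

\end{document}
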